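# The Gardner approximation for internal waves with a free surface and no surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long waves in two layers of ideal fluid with a free surface. The depth ratio is close to the critical value at which the Korteweg–de Vries equations of the slow modes lose their quadratic term. The classical model in this regime is the Gardner (extended KdV) equation, for waves of amplitude $\epsilon$ and length $1/\epsilon$ over times of order $1/\epsilon^3$. We justify it from the full Euler equations, without surface tension and without assuming that a solution exists. For localized analytic data and any $T$, the solution exists up to time $T/\epsilon^3$. It splits into two slow Gardner waves and two smaller fast KdV waves. The Kelvin–Helmholtz instability is controlled by a radius of analyticity that depends on position and decreases appreciably only while a wave passes. The result also holds under a rigid lid.

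## 1. Introduction

### 1.1. Motivation of the problem

We consider two layers of ideal, homogeneous, immiscible fluids in irrotational motion, between a flat bottom and a free surface, in one horizontal dimension. Gravity and the depth of the upper layer are set to $1$. The lower layer has depth $1/\delta$, and $\gamma\in(0,1)$ is the ratio of the upper density to the lower one. The waves have small amplitude $\epsilon$ and large wavelength $\mu^{-1/2}$.

For $\epsilon\sim\mu$, Duchêne [Du12] extended the method of Bona, Colin and Lannes [BCL] to this system. He showed that a solution of the Euler equations, assumed to exist and to remain bounded, separates into two fast and two slow KdV waves. The quadratic coefficient of the slow equations vanishes at a critical ratio $\delta_c(\gamma)>1$, a root of
$$X^3+(\gamma^2+3\gamma-3)X^2+(3-4\gamma)X-1=0 .$$
Near this ratio, nonlinearity balances dispersion at the much larger amplitude $\epsilon\sim\sqrt\mu$, and a cubic term must be kept. The resulting Gardner equation was derived formally by Kakutani and Yamasaki [KY] and by Djordjevic and Redekopp [DR]. It has become a standard model for internal solitary waves in the ocean [HM].

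To our knowledge, it has not been justified from the Euler equations on its own time scale. We take $\mu=\epsilon^2$ from now on. There are two obstacles.

The first is the length of the time interval. Gardner dynamics takes a time $\epsilon^{-3}$, whereas energy estimates of hyperbolic type reach $\epsilon^{-2}$. The latter is the scale of Lannes's existence theorem with surface tension [La]. Cubic models for internal waves were compared with coupled asymptotic systems in [Du14], and modified KdV limits have been studied for other equations, for instance by Chiron [Ch]. These works do not provide solutions of the two-fluid problem on the required interval.

The second is the Kelvin–Helmholtz instability. Without surface tension the equations are ill-posed in Sobolev spaces [KL], and Fradin [Fr] gives recent numerical evidence of the resulting obstruction to justifying layered models. For analytic data there is a local theory [SS], and analytic methods have been used for long waves since Kano and Nishida [KN]. However, a shear of size $\epsilon$ consumes the radius of analyticity at rate $\epsilon$. Over the Gardner time this amounts to $\epsilon^{-2}$, while a wave of length $1/\epsilon$ offers a radius of order $\epsilon^{-1}$.

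### 1.2. Main results and outline of the paper

Our main result is Theorem 2.1. It gives existence up to time $T/\epsilon^3$ for arbitrary $T$, and the Gardner approximation with relative error $O(\epsilon)$. The profiles may be large, and both directions of propagation are present. The theorem also identifies the fast KdV waves that the slow waves emit initially. The rigid lid case is Theorem 2.6.

The proof has three parts. In Section 2.1 we construct an accurate approximate solution.

The central estimate is Proposition 2.4, proved in Appendix A. The shear travels with the long waves, while the unstable short waves hardly move. A given point therefore sees a shear of size $\epsilon$ only for a time $1/\epsilon$, and should lose only $O(1)$ of its radius of analyticity. That disturbances have a limited time to grow inside an internal solitary wave is familiar in fluid mechanics [FC]. We turn this observation into a nonlinear estimate. Analytic norms built on Taylor coefficients are used as in [KV], and strips of variable width appear in work on the Muskat problem [CC].

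This estimate does not control bounded frequencies, which are the subject of Proposition 2.5, proved in Appendix B. The free surface creates a difficulty here. Short surface waves whose group velocity equals the speed of a slow wave never leave that wave [CGS]. We control them by their wave action, using adiabatic projections in the spirit of Nenciu [Ne]. Low frequencies are handled by the criticality condition and a ghost weight in the sense of Alinhac [Al].

The three parts are combined in Section 2.2.

### 1.3. The full Euler system

Let $\Gamma_1=\{z=1+\zeta_1\}$ be the surface and $\Gamma_2=\{z=\zeta_2\}$ the interface. The density $\varrho$ equals $1$ in the lower layer, $\gamma$ in the upper layer and $0$ above it. We write $[\![f]\!]_i$ for the trace of $f$ below $\Gamma_i$ minus its trace above. If $\phi$ is the velocity potential, the unknown is
$$U=(\zeta_1,\zeta_2,v_1,v_2),\qquad v_i=\partial_x[\![\varrho\phi]\!]_i .$$
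The velocity is $(\mathsf u,\mathsf w)=(\partial_z\Psi,-\partial_x\Psi)$. Here $\Psi$ is the $H^1$ function on the fluid domain that vanishes at the bottom and satisfies
$$\iint\varrho\,\nabla\Psi\cdot\nabla\varphi=\sum_{i=1,2}\int v_i\,\varphi|_{\Gamma_i}\,dx \tag{1.1}$$
for all $\varphi$ in the same space. With $g_1=\gamma$ and $g_2=1-\gamma$, the Euler equations read
$$\partial_tU+\partial_x\mathcal F(U)=0,\qquad \mathcal F(U)=\big(\Psi|_{\Gamma_1},\ \Psi|_{\Gamma_2},\ g_1\zeta_1+\mathcal B_1,\ g_2\zeta_2+\mathcal B_2\big),\tag{1.2}$$
where $\mathcal B_i=[\![\varrho(\tfrac12\mathsf u^2-\tfrac12\mathsf w^2+\mathsf u\mathsf w\,\partial_x\zeta_i)]\!]_i$. This is the system of [Du12] in other unknowns and units. It is Hamiltonian [BB, CGK]:
$$\mathcal F=\mathbb J\nabla\mathcal H,\qquad \mathbb J=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad \mathcal H=\frac12\sum_i\int g_i\zeta_i^2+\frac12\iint\varrho|\nabla\Psi|^2 .$$

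We write $\|\cdot\|$ for the $L^2$ norm, $D=-i\partial_x$, and $Z^s=(H^{s+1})^2\times(H^s)^2$. Constants are uniform for $\delta$ near $\delta_c$.

**Lemma 1.1.** *For $s\ge4$, the map $\mathcal F$ is analytic from a neighbourhood of $0$ in $Z^s$ into $Z^s$. Each term of its Taylor series is a multilinear Fourier multiplier. Its symbol is smooth, real and even, and all derivatives of the symbol are bounded by a fixed power of the frequencies.*

*Proof.* Let $h$ be harmonic in each flat layer, with values $0,\zeta_2,\zeta_1$ at $z=-1/\delta,0,1$. Flatten the domain by $(x,z)\mapsto(x,z+h)$. In (1.1), $\nabla\Psi$ is then replaced by $(I+P(\nabla h))\nabla\Psi$, with $P$ analytic and $P(0)=0$.

Let $\mathcal R(v,F)$ be the gradient of the solution of the flat problem (1.1) with $-\iint\varrho F\cdot\nabla\varphi$ added to the right-hand side. Then $V=\nabla\Psi$ solves
$$V=\mathcal R\big(v,P(\nabla h)V\big).\tag{1.3}$$
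Moreover, $\mathcal B_i$ is the jump of a quadratic form in $V$ whose coefficients are analytic in $\nabla h$.

Consider the functions $f$ with $\langle D\rangle^{s+1/2}f$ and $\langle D\rangle^{s-1/2}\partial_zf$ in $L^2$ of each layer. They form an algebra with traces in $H^s$, and the Neumann series for (1.3) converges in it. At frequency $\xi$, both $h$ and $\mathcal R$ are given by coercive problems for $\xi^2-\partial_z^2$, which yields the bounds on the symbols. The symbols are real and even because $\mathcal F$ is real and commutes with $x\mapsto-x$. ∎

Write $\mathcal H''(0)=S_0(D)$, where $S_0(\xi)$ is positive definite. With $\vartheta_1=\tanh\xi$ and $\vartheta_2=\tanh(\xi/\delta)$, the eigenvalues $c_j(\xi)$ of $\mathbb JS_0(\xi)$ solve
$$(1+\gamma\vartheta_1\vartheta_2)\xi^2c^4-(\vartheta_1+\vartheta_2)\xi c^2+(1-\gamma)\vartheta_1\vartheta_2=0 .$$
The discriminant in $\xi c^2$ is at least $4\gamma^2\vartheta_1\vartheta_2$. The four eigenvalues are thus simple and nonzero for all $\xi$, and their inverses and inverse gaps are polynomially bounded. Let $E(\xi)$ be a smooth real matrix of eigenvectors with $E^TS_0E=I$. Let $e_j$ be the columns of $E(0)$, and write
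$$\omega_j(\xi)=\xi c_j(\xi)=c_j\xi-\mu_j\xi^3+O(\xi^5).$$
The indices $1,2$ denote the fast modes and $3,4$ the slow modes. All the $\mu_j$ are nonzero [Du12, Section 3.1].

On constant states the Hamiltonian density is a cubic polynomial, with cubic part
$$\mathcal H_3=\tfrac1{2\gamma}(\zeta_1-\zeta_2)v_1^2+\tfrac12\zeta_2(v_1+v_2)^2 .$$
Define the symmetric bilinear map $Q$ by $Q(U,U)=\mathbb J\nabla\mathcal H_3(U)$, and write $Q(e_j,e_l)=\sum_iQ^i_{jl}e_i$. The KdV coefficients of [Du12] are multiples of the $Q^i_{ii}$. Hence
$$Q^3_{33},\ Q^4_{44}=O(\epsilon)\quad\text{when }\delta-\delta_c=O(\epsilon).\tag{1.4}$$

## 2. The Gardner approximation

We use the slow variables
$$t'=\epsilon t,\qquad x'=\epsilon x,\qquad \tau=\epsilon^3t,\qquad y_i=x'-c_it',\qquad \rho_i=(1+y_i^2)^{-1/2}.$$
Let $a_3^0,a_4^0,b_1^0,\dots,b_4^0$ be real Schwartz functions, and set
$$\mathsf U^0=a_3^0e_3+a_4^0e_4+\epsilon\sum_{i=1}^4b_i^0e_i .$$
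For $i=3,4$, let $a_i(\tau,y)$ solve the Gardner equation with data $a_i^0$:
$$\partial_\tau a_i+\partial_y\big(\alpha_ia_i^2+\beta_ia_i^3+\mu_i\partial_y^2a_i\big)=0,\qquad \alpha_i=\frac{Q^i_{ii}}\epsilon,\quad\beta_i=2\sum_{l\ne i}\frac{Q^i_{il}Q^l_{ii}}{c_i-c_l}.\tag{2.1}$$
For $i=1,2$, let $b_i$ solve the KdV equation $\partial_\tau b_i+\partial_y(Q^i_{ii}b_i^2+\mu_i\partial_y^2b_i)=0$, with data
$$b_i^0-\sum_{j=3,4}\frac{Q^i_{jj}\,(a_j^0)^2}{c_j-c_i}-2Q^i_{34}\,\partial_y\!\int_0^\infty a_3^0\big(y+(c_i-c_3)s\big)\,a_4^0\big(y+(c_i-c_4)s\big)\,ds.\tag{2.2}$$
These equations are globally well-posed in the Schwartz class [Ka]. Finally, let $\Pi$ be a smooth even Fourier cutoff in $x$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

**Theorem 2.1.** *Fix $\gamma\in(0,1)$, $M,T>0$ and the Schwartz functions above. There exist $\epsilon_0,\sigma_0,C>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and $|\delta-\delta_c|\le M\epsilon$, and let $U^0$ be real with*
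$$\big\|e^{2\sigma_0|D|}\big(U^0-\Pi[\epsilon\mathsf U^0(\epsilon\,\cdot)]\big)\big\|\le\epsilon^5.\tag{2.3}$$
*Then (1.2) has a solution $U$ on $[0,T/\epsilon^3]$ with $U(0)=U^0$. It is the only solution that is small in $Z^4$ and has $e^{|D|}U$ bounded in $L^2$. Write $U(t,x)=\epsilon\sum_iu_i(t',x')e_i$. On the whole interval, with norms in the variable $x'$,*
$$\|u_i-a_i(\tau,y_i)\|_{H^1}\le C\epsilon,\qquad i=3,4,$$
$$\Big\|u_i-\epsilon b_i(\tau,y_i)-\epsilon\sum_{j=3,4}\frac{Q^i_{jj}}{c_j-c_i}a_j(\tau,y_j)^2\Big\|_{H^1}\le C\epsilon^2+\frac{C\epsilon}{1+t'^2},\qquad i=1,2.$$

The proof is given in Section 2.2.

**Remark 2.2.** Suppose that the Fourier transforms of the six functions decay exponentially, at any fixed rate. Then (2.3) holds for $U^0=\epsilon\mathsf U^0(\epsilon\,\cdot)$ and small $\epsilon$. For arbitrary Schwartz functions it holds after a modification of size $O(\epsilon^\infty)$. The fast waves are given amplitude $\epsilon^2$ because their quadratic coefficient does not vanish. Larger ones would steepen well before the time $\epsilon^{-3}$.

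### 2.1. Formal derivation

By Lemma 1.1 and Taylor expansion of the symbols at the origin,
$$\mathcal F\big(\epsilon\mathsf U(\epsilon\,\cdot)\big)=\epsilon\sum_{n=0}^5\epsilon^nF_n(\mathsf U)+O(\epsilon^7).\tag{2.4}$$
The $F_n$ are differential polynomials in $x'$. The remainder is measured in $H^1(dx')$, for $\mathsf U$ bounded in every Sobolev space. We have $F_0=\mathbb JS_0(0)\mathsf U$, $F_1=Q(\mathsf U,\mathsf U)$ and $F_2=B\partial_{x'}^2\mathsf U$, where $B$ has diagonal entries $\mu_i$ in the basis $(e_i)$. Using (1.4), we move the two monomials with coefficients $Q^3_{33}$ and $Q^4_{44}$ from $F_1$ to $F_2$. We call $Q^\flat$ what remains of $Q$.

An *$i$-profile* is a function $p(\tau,y_i)$ with $p\in C^\infty([0,T];\mathcal S(\mathbb R))$. A *layer* is a function whose derivatives in $(t',x')$ are all $O((1+t'+|x'|)^{-N})$ for every $N$. Bounds are always uniform in $\epsilon$. The product of profiles with different indices is a layer. If $f$ is a layer, so is the solution of $(\partial_{t'}+c_j\partial_{x'})L=f$ that vanishes at $t'=T/\epsilon^2$.

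**Proposition 2.3.** *There is a function $\mathsf U(t',x')$ on $0\le t'\le T/\epsilon^2$, with $\mathsf U(0)=\mathsf U^0$, such that the following hold.*

1. *$\mathsf U=U_0+\epsilon U_1+O(\epsilon^2)$ in every $H^k$, also after differentiation in $t'$. Here $U_0=a_3e_3+a_4e_4$, and $U_1$ is a sum of profiles and a layer.*
2. *$|\partial_{x'}^k\mathsf U|\le C_k\big(\sum_i\rho_i^2+\epsilon^4\big)$ for all $k$.*
3. *The function $U_a=\Pi[\epsilon\mathsf U(\epsilon t,\epsilon\,\cdot)]$ has residual $\mathsf r=\partial_tU_a+\partial_x\mathcal F(U_a)$ satisfying $\|\mathsf r\|\le C\epsilon^{15/2}$.*

*Proof.* We look for $\mathsf U=\sum_{n\le5}\epsilon^nU_n$. For $n\le3$ we take $U_n=\sum_{i,j}p^j_{n,i}e_j+L_n$, where $p^j_{n,i}$ is an $i$-profile and $L_n$ is a layer.

Let $G_n$ be the coefficient of $\epsilon^n$ in $\sum_{m\ge1}\epsilon^mF_m(\mathsf U)$. It depends on $U_0,\dots,U_{n-1}$, and it is a sum of $i$-profiles $G_{n,i}$ and a layer. We cancel the contribution of that layer by $L_n$. The remaining terms of order $n$ vanish if
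$$(c_j-c_i)\partial_yp^j_{n,i}+\partial_\tau p^j_{n-2,i}+\partial_yG^j_{n,i}=0\qquad\text{for all }i,j.\tag{2.5}$$
For $j\ne i$, this determines $p^j_{n,i}$ in the Schwartz class, provided $\int p^j_{n-2,i}\,dy$ is constant. For $j=i$, it is an evolution equation for $p^i_{n-2,i}$. We fix the initial values of the $p^i_{n,i}$ by requiring $\mathsf U(0)=\mathsf U^0$ at each order.

The equation for $p^i_{n,i}$ is closed. Indeed, $U_{n+1}$ enters $G_{n+2}$ only through $2Q^\flat(U_0,U_{n+1})$. The $i$-th component of its $i$-profile part does not involve $p^i_{n+1,i}$, by the definition of $Q^\flat$. The other components $p^j_{n+1,i}$ are eliminated by (2.5).

*Orders up to three.* For a slow index $i$, (2.5) gives
$$p^j_{1,i}=\frac{Q^j_{ii}\,a_i^2}{c_i-c_j}\qquad(j\neq i).$$
The equation for $p^i_{0,i}=a_i$ is then (2.1). For a fast index $i$, we have $p^j_{0,i}=0$ for all $j$ and $p^j_{1,i}=0$ for $j\ne i$. The profile $p^i_{1,i}$ solves the KdV equation, and its initial value is (2.2) up to $O(\epsilon^2)$. The integral in (2.2) is the contribution of $L_1(0)$.

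All later equations for $p^i_{n,i}$ have the linear form $\partial_\tau p+\partial_y(\mu_i\partial_y^2p+\beta p)=f$, with known profiles $\beta$ and $f$. They are solvable in the Schwartz class. The integral condition holds for $n\le3$ because $\int a_i^2\,dy$ is conserved. This determines $U_0,U_1,U_2$, and $U_3$ apart from the $p^i_{3,i}$.

*Order four.* The integral condition may now fail. For $j\neq i$, put $\mathsf m^j_i(\tau)=\int\partial_\tau p^j_{2,i}\,dy$, and fix a Schwartz function $\theta$ of integral one. We subtract $\mathsf m^j_i\theta$ from the left-hand side of (2.5). To compensate, we add to $U_4$ the term $\mathsf s=\sum_{j\ne i}\mathsf s^j_ie_j$, where
$$\mathsf s^j_i(t',x')=-\int_0^{t'}\mathsf m^j_i(\epsilon^2s)\,\theta\big(x'-c_jt'+(c_j-c_i)s\big)\,ds.\tag{2.6}$$
We take the $p^i_{4,i}$ independent of $\tau$.

Since $c_j\ne c_i$, the function $\mathsf s$ is bounded with all its derivatives. Integration by parts in $s$ shows that $\partial_{x'}\mathsf s$ is bounded in every $H^k$. Also $\|\mathsf s\|_{L^2(dx')}\le Ct'$.

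*Order five.* The term $\mathsf s$ contributes $2\partial_{x'}Q^\flat(U_0,\mathsf s)$. We claim that $a_l\mathsf s^j_i$ is the sum of an $l$-profile, a layer and a term $O(\epsilon^2)$ in $H^k$. The argument of $\theta$ in (2.6) is
$$y_l+(c_j-c_i)(s-\kappa t'),\qquad \kappa=\frac{c_j-c_l}{c_j-c_i}.$$
If $\kappa\notin[0,1]$, the product is a layer. Otherwise, replacing $\mathsf m^j_i(\epsilon^2s)$ by $\mathsf m^j_i(\kappa\tau)$ changes it by $O(\epsilon^2)$. Replacing the range of $s-\kappa t'$ by its limit as $t'\to\infty$ changes it by a layer. This proves the claim.

We include these profiles, which are already known, in $G_{5,l}$. We then solve (2.5) with $n=5$ and $j=i$ for the $p^i_{3,i}$. What is left at order five is a layer, together with $i$-profiles in directions $e_j$ with $j\ne i$. We cancel it by $U_5$, obtained by integration along characteristics with zero data. The bounds found for $\mathsf s$ hold for $U_5$.

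Items 1 and 2 follow. Every remaining term in the equation is $O(\epsilon^6)$ in $L^2(dx')$, since undifferentiated factors $\mathsf s$ and $U_5$ occur only in products with $L^2$ functions. Returning to $(t,x)$ multiplies this norm by $\epsilon^{3/2}$. Applying $\Pi$ changes the approximate solution by $O(\epsilon^\infty)$ in every Sobolev norm. ∎

### 2.2. Rigorous demonstration

We write $U=U_a+W$ and add an artificial viscosity $0<\nu\le\epsilon^{10}$:
$$\partial_tW+\partial_x\big(\mathcal F(U_a+W)-\mathcal F(U_a)\big)=\nu\partial_x^2W-\mathsf r.\tag{2.7}$$
In the next two statements $\epsilon$ is small, $0\le t\le T/\epsilon^3$, and constants are independent of $\epsilon$ and $\nu$.

**Proposition 2.4.** *There exist $\sigma_0$, $n_0$ and a time-dependent quadratic functional $\mathcal E$ with*
$$C^{-1}\|e^{|D|}W\|^2\le\mathcal E\le C\|e^{2\sigma_0|D|}W\|^2,$$
*such that the following holds. The solution of (2.7) exists and can be continued as long as $\mathcal E\le\epsilon^{13/2}$. During that time $\mathcal E$ is continuous, and*
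$$\mathcal E(t)\le C\Big(\mathcal E(0)+\epsilon^{-2}\sup_{[0,t]}\|W\|_{H^{n_0}}^2+\epsilon^{15/2}\Big).$$

**Proposition 2.5.** *There is $m$ such that every smooth solution of $\partial_tW+\partial_x\mathbb J\mathcal H''(U_a)W=f$ satisfies*
$$\|W(t)\|^2_{H^{-m}}\le C\Big(\|W(0)\|^2_{H^m}+\epsilon\sup_{[0,t]}\|W\|^2_{H^m}+\sup_{[0,t]}\|W\|_{H^m}\int_0^t\|f\|\Big).$$

The proofs are postponed to Appendices A and B. The first estimate loses a power of $\epsilon$, and the second loses derivatives. Each loss is repaired by the other estimate.

*Proof of Theorem 2.1.* By (2.3), $\mathcal E(0)\le C\epsilon^{10}$. Consider the largest interval on which
$$\mathcal E\le\epsilon^{6.5},\qquad\|W\|\le\epsilon^{4.4}.\tag{2.8}$$
Split frequencies at $|\xi|=10\log(1/\epsilon)$. For each fixed $k$ and small $\epsilon$, this gives $\|W\|_{H^k}\le\epsilon^{4.35}$. Proposition 2.4 then yields $\mathcal E\le C\epsilon^{6.7}$.

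By Lemma 1.1, $W$ solves the equation of Proposition 2.5 with
$$\|f\|\le\|\mathsf r\|+C\|W\|_{Z^4}^2+\nu\|W\|_{H^2}\le C\epsilon^{7.5}.$$
Hence $\|W\|^2_{H^{-m}}\le C(\epsilon^{9.7}+\epsilon^{4.35+4.5})\le C\epsilon^{8.85}$. The same frequency splitting gives $\|W\|\le\epsilon^{4.41}$. Both bounds in (2.8) are improved, so they hold up to $T/\epsilon^3$, uniformly in $\nu$.

Let $d(t)$ be the $Z^4$ distance between two such solutions with viscosities $\nu$ and $\nu'$. Lemma 1.1 and the analytic bound give
$$d'\le C\|W-W'\|_{Z^5}+C(\nu+\nu')\le Cd\log(1/d)+C(\nu+\nu').$$
By Osgood's lemma, the solutions converge as $\nu\to0$ to a solution of (1.2) satisfying the same bounds. The same inequality with $\nu=\nu'=0$ proves uniqueness.

In the slow variables, $W$ contributes at most $\epsilon^{-3/2}\|W\|_{H^1}\le\epsilon^{2.85}$ to the $H^1$ norms of the $u_i$. The stated estimates now follow from Proposition 2.3 and the expression of $U_1$ found in its proof. The $O(\epsilon^2)$ difference in the KdV data is harmless, since the KdV flow is Lipschitz on $[0,T]$. ∎

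### 2.3. The model under the rigid lid assumption

Under a rigid lid the unknown is $U=(\zeta,v)=(\zeta_2,v_2)$, and $\Psi$ also vanishes at $z=1$. The long-wave speeds are $c_\pm=\pm\sqrt{(1-\gamma)/(\gamma+\delta)}$. We take the eigenvectors $e_\pm=(1,(\gamma+\delta)c_\pm)$.

**Theorem 2.6.** *Fix $\gamma$, $M$, $T$ and real Schwartz functions $a_\pm^0$. There exist $\epsilon_0,\sigma_0,C$ with the following property. Let $\epsilon\le\epsilon_0$ and $|\delta^2-\gamma|\le M\epsilon$, and assume (2.3) with $\mathsf U^0=a^0_+e_++a^0_-e_-$. Then the rigid lid Euler equations have a solution on $[0,T/\epsilon^3]$, and*
$$\Big\|\epsilon^{-1}U-\sum_\pm a_\pm(\tau,x'-c_\pm t')e_\pm\Big\|_{H^1(dx')}\le C\epsilon .$$
*Here $a_\pm$ has data $a^0_\pm$ and solves*
$$\partial_\tau a_\pm+c_\pm\partial_y\Big(\frac34\,\frac{\delta^2-\gamma}{\epsilon(\gamma+\delta)}\,a_\pm^2-\delta a_\pm^3+\frac{1+\gamma\delta}{6\delta(\gamma+\delta)}\,\partial_y^2a_\pm\Big)=0 .$$

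*Proof.* The system has the same Hamiltonian form. The flattening and the elliptic estimates are unchanged, with $h=\Psi=0$ on the lid. The two phase speeds are given by $c(\xi)^2=(1-\gamma)/(\xi\coth(\xi/\delta)+\gamma\xi\coth\xi)$. They are simple and nonzero, and their dispersion coefficient is the one displayed.

On constant states the Hamiltonian density is
$$\tfrac12(1-\gamma)\zeta^2+\tfrac12\mathsf k(\zeta)v^2,\qquad\frac1{\mathsf k(\zeta)}=\frac{\delta}{1+\delta\zeta}+\frac\gamma{1-\zeta}.$$
Thus $\mathsf k'(0)/\mathsf k(0)=(\delta^2-\gamma)/(\gamma+\delta)$, and $\mathsf k''(0)/\mathsf k(0)=-2\delta+O(\epsilon)$. Therefore $Q=O(\epsilon)$, and $F_2$ contains a cubic term whose diagonal coefficient is $-c_\pm\delta+O(\epsilon)$. This term adds to $\beta_i$ in (2.1). The proof of Theorem 2.1 then applies with two slow modes and no fast ones. ∎

### 2.4. Discussion

Every Schwartz solution of the Gardner equation is followed, on any bounded interval of its own time, by exact solutions of the Euler equations. This includes collisions of solitary waves and the fission of an initial disturbance.

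The required width of analyticity is a fixed multiple of the depth, which is much smaller than the wavelength. We make no claim for data of finite regularity, for which the Cauchy problem is ill-posed. Spatial decay is also essential to the argument, since a periodic wave train would expose each point to the shear for the whole time interval. Finally, $T$ is arbitrary but fixed, and we do not address times much longer than $\epsilon^{-3}$.

## Appendix A. Proof of Proposition 2.4

### A.1. Weighted norms

The local size of the wave and the radius of analyticity are
$$\mathfrak a=\epsilon^3+\epsilon\sum_i\rho_i^2,\qquad \sigma=\sigma_0-C_1\Big[\tau+\sum_i\frac{\pi/2-\operatorname{sgn}(c_i)\arctan y_i}{|c_i|}\Big].$$
They satisfy
$$\partial_t\sigma=-C_1\mathfrak a,\qquad|\partial_x\sigma|\lesssim C_1\mathfrak a,\qquad|\partial_t\mathfrak a|+|\partial_x\mathfrak a|\lesssim\epsilon\mathfrak a.\tag{A.1}$$
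The constant $C_1\ge1$ is chosen below. We then take $\sigma_0\ge4$ so large that $\sigma_0/2\le\sigma\le\sigma_0$ for $\tau\le T$.

In this appendix, the constants implicit in $\lesssim$ **do not depend on $C_1$ or $\sigma_0$**, provided $\epsilon$ is small in terms of both. Constants that may depend on them are denoted $C_*$.

For $f$ defined on the line or on the flat strip, put
$$f^{[n]}=\frac{\sigma^n}{n!}\partial_x^nf,\qquad\Lambda_n=1+\frac n{\sigma_0}.$$
Let $\varpi(x)>0$ be a bounded weight with $|\varpi'|\le\kappa\varpi$, where $\kappa$ is a small fixed constant. For $0\le s\le10$, define
$$|f|_{s,\varpi}^2=\sum_n\Lambda_n^{2s}\|\varpi f^{[n]}\|^2,\qquad\{f\}_s=\sum_n\Lambda_n^s\sup_{x_0}\frac{\|e^{-\kappa|x-x_0|/2}f^{[n]}\|}{\mathfrak a(x_0)}.$$
On the strip we also use $\|f\|_{s,\varpi}=|f|_{s,\varpi}+|\partial_zf|_{s-1,\varpi}$, where $\partial_z$ is taken in each layer. We likewise add the $\partial_z$ term to $\{f\}_s$.

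**Lemma A.1.** *The following estimates hold, with the same weight on both sides when none is shown.*

1. *$|\partial_xf|_s\lesssim|f|_{s+1}\lesssim|\partial_xf|_s+|f|_s$, and $|f(\cdot,z)|_{s-1/2}\lesssim\|f\|_s$.*
2. *If $\nabla\Psi=\mathcal R(v,F)$, then $\|\Psi\|_{s+1}+\|\nabla\Psi\|_s\lesssim|v|_{s-1/2}+\|F\|_s$. Also $\|\nabla h\|_s\lesssim|\zeta|_{s+1/2}$.*
3. *If $F=0$, then conversely $|v|_{s-1/2}\lesssim|\nabla\Psi|_s$.*
4. *For $s\ge1$,*
$$\|fg\|_{s,\varpi}\lesssim\{f\}_2\|g\|_{s,\varpi\mathfrak a}+\{g\}_2\|f\|_{s,\varpi\mathfrak a},\qquad\|fg\|_{s,\varpi}\lesssim\{f\}_{s+2}\|g\|_{s,\varpi\mathfrak a}.$$

*Items 1 and 2 also hold for the norms $\{\cdot\}_s$, and $\{fg\}_s\lesssim\epsilon\{f\}_s\{g\}_s$ for $s\ge2$.*

*Proof.* Item 1 follows from $(\partial_xf)^{[n]}=\frac{n+1}\sigma f^{[n+1]}$, from $\Lambda_{n+1}\le2\Lambda_n$, and from the inequality
$$\sup_z|f|^2\lesssim\Lambda\int|f|^2dz+\Lambda^{-1}\int|\partial_zf|^2dz\qquad(\Lambda\ge1).\tag{A.2}$$

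For item 2, set $\varpi_n=\varpi\sigma^n/n!$, $\Psi_n=\partial_x^n\Psi$ and $X_n=\|\varpi_n\nabla\Psi_n\|$. We have $\varpi_n'=(\varpi'/\varpi)\varpi_n+\sigma_x\varpi_{n-1}$ and $\Psi_n=\partial_x\Psi_{n-1}$. With Poincaré's inequality this gives
$$\|\varpi_n'\Psi_n\|\lesssim\kappa X_n+\|\sigma_x\|_\infty X_{n-1},\qquad\Lambda_n\|\varpi_n\Psi_n\|\lesssim X_n+X_{n-1}.$$
By (A.2), the traces of $\varpi_n\Psi_n$ are then $\lesssim\Lambda_n^{-1/2}(X_n+X_{n-1})$ in $L^2$. Test the equation for $\Psi_n$ against $\varpi_n^2\Psi_n$. For any small fixed $\eta$, we get
$$X_n\le C_\eta\big(\|\varpi F^{[n]}\|+\Lambda_n^{-1/2}\|\varpi v^{[n]}\|\big)+\eta X_{n-1}.$$
Multiply by $\Lambda_n^s$ and sum over $n\le N$, in either norm. The last term is absorbed, and we let $N\to\infty$. The $z$-derivatives are recovered from $\Delta\Psi=-\operatorname{div}F$ in each layer.

For $h$, use the lifting $\ell_n=\sum_i\partial_x^n\zeta_i\,\chi(\Lambda_n|z-z_i|)$, where $z_1=1$, $z_2=0$ and $\chi$ is a narrow cutoff. It satisfies
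$$\Lambda_n\|\varpi_n\ell_n\|+\|\varpi_n\nabla\ell_n\|\lesssim\Lambda_n^{1/2}\big(\|\varpi\zeta^{[n]}\|+\|\varpi\zeta^{[n+1]}\|\big).$$
Testing against $\varpi_n^2(\partial_x^nh-\ell_n)$ and summing as above gives the estimate.

For item 3, test against $\varpi_n^2$ times the same lifting of $\partial_x^nv$. Summing with weights $\Lambda_n^{2s-1}$ gives $|v|_{s-1/2}^2\lesssim|\nabla\Psi|_s|v|_{s-1/2}$.

For item 4, the Leibniz rule reads $(fg)^{[n]}=\sum_{p+q=n}f^{[p]}g^{[q]}$. Sobolev's inequality in $x$ and (A.2) give
$$\sum_p\Lambda_p^s\Big(\|\mathfrak a^{-1}f^{[p]}\|_{L^\infty}+\|\mathfrak a^{-1}(\partial_zf)^{[p]}\|_{L^\infty_xL^2_z}\Big)\lesssim\{f\}_{s+2}.$$
Use $\Lambda_{p+q}^s\lesssim\Lambda_p^s+\Lambda_q^s$ for the first estimate and $\Lambda_{p+q}\le\Lambda_p\Lambda_q$ for the second. Then apply Young's inequality for sequences. When $\partial_z$ falls on the factor measured in $L^\infty_x$, the other factor is measured in $L^2_xL^\infty_z$ using (A.2). The bound on $\{fg\}_s$ is proved in the same way, using $\mathfrak a\lesssim\epsilon$. ∎

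### A.2. The nonlinear terms

From now on $(\zeta,v)$ denote the components of $W$, and $\nabla\Psi=\mathcal R(v,0)$. With $r=5$, set
$$\mathcal E=\sum_n\Lambda_n^{2r}\Big[\iint\varrho\,|(\nabla\Psi)^{[n]}|^2+\sum_i\int(g_i+\Lambda_n\mathfrak a^2)\,|\zeta_i^{[n]}|^2\Big].$$
By Lemma A.1, $\mathcal E$ is equivalent to $|v|^2_{r-1/2,1}+|\zeta|^2_{r,1}+|\zeta|^2_{r+1/2,\mathfrak a}$. The last term is the one adapted to the Kelvin–Helmholtz instability. Since $2\le\sigma\le\sigma_0$, the two-sided bound of Proposition 2.4 follows from Plancherel's theorem.

We first bound the coefficients. For $n\le10$, Proposition 2.3 gives $|\partial_x^nU_a|\lesssim\epsilon^n\mathfrak a$. For $n>10$, the frequency cutoff gives $\|\partial_x^nU_a\|\lesssim2^n\epsilon^{10}$. Hence $\{U_a\}_s\lesssim1$. If $\mathcal E\le\epsilon^{13/2}$, the Cauchy–Schwarz inequality and $\mathfrak a\ge\epsilon^3$ give
$$\{\zeta\}_3+\{v\}_2\le C_*\epsilon^{-3}\mathcal E^{1/2}\le1 .$$

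Write (2.7) as
$$\partial_t\zeta+\partial_x\Psi|_\Gamma=-\partial_xN_\zeta+\nu\partial_x^2\zeta-\mathsf r_\zeta,\qquad\partial_tv+g\,\partial_x\zeta=-\partial_xN_v+\nu\partial_x^2v-\mathsf r_v,$$
where $\Psi|_\Gamma$ denotes the two traces on the flat boundaries.

**Lemma A.2.** *For $s\in\{r-\frac12,r\}$ and $\varpi=\mathfrak a^{\pm1/2}$,*
$$|N_\zeta|_{s+1,\varpi}\lesssim|\zeta|_{s+1,\varpi\mathfrak a}+|v|_{s,\varpi\mathfrak a},\qquad|N_v|_{s,\varpi}\lesssim|\zeta|_{s+1,\varpi\mathfrak a^2}+|v|_{s,\varpi\mathfrak a}.$$

*Proof.* Let $f_a$ be the value of a quantity $f$ at $U_a$, and $f_a+\dot f$ its value at $U_a+W$. Put $s'=s+\frac12$. By Lemma A.1, the Neumann series for (1.3) converges in the norms $\{\cdot\}$. For $f=\nabla h$ and $f=V$ we therefore have $\{f_a\}_{s'+2}+\{\dot f\}_2\lesssim1$.

The increment of a product is $f_a\dot g+g_a\dot f+\dot f\dot g$. By item 4 of Lemma A.1, its norm $\|\cdot\|_{s',\varpi}$ is
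$$\lesssim\|\dot f\|_{s',\varpi\mathfrak a}+\|\dot g\|_{s',\varpi\mathfrak a}.$$
So each multiplication gains a factor $\mathfrak a$, and power series in $\nabla h$ may be summed. Apply this to (1.3), and absorb the term containing $\dot V$ using $\mathfrak a\lesssim\epsilon$:
$$\|\dot V\|_{s',\varpi}\lesssim|v|_{s,\varpi}+|\zeta|_{s+1,\varpi\mathfrak a}.$$
The same holds with $\varpi$ multiplied by $\mathfrak a$.

The term $N_\zeta$ is the trace of the solution of the flat problem with $v=0$ and $F$ equal to the increment of $P(\nabla h)V$. The first bound follows from items 1 and 2 of Lemma A.1.

The term $N_v$ is the increment of $\mathcal B$, which contains two factors $V$. Hence
$$|N_v|_{s,\varpi}\lesssim\|\dot V\|_{s',\varpi\mathfrak a}+\|\nabla\dot h\|_{s',\varpi\mathfrak a^2},$$
which gives the second bound. ∎

### A.3. Energy estimate

Set
$$\mathcal G=|v|^2_{r,\mathfrak a^{1/2}}+|\zeta|^2_{r+1/2,\mathfrak a^{1/2}}+|\zeta|^2_{r+1,\mathfrak a^{3/2}}.$$
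Let $\mathcal G_-$ be the same quantity with $r$ replaced by $r-\frac14$. We list the contributions to $d\mathcal E/dt$, writing $\sigma_n=\sigma^n/n!$ and $f_n=\partial_x^nf$.

*Decrease of the radius.* By (A.1), $\partial_t\sigma_n^2\le-2C_1(\Lambda_n-1)\,\mathfrak a\,\sigma_n^2$. By item 3 of Lemma A.1, this contributes at most $-cC_1\mathcal G+CC_1\mathcal G_-$, with $c>0$.

*Linear terms in the physical energy.* Let $\nabla\Phi=\mathcal R(-g\partial_x\zeta,0)$. Testing the equation for $\Phi_n$ against $\sigma_n^2\Psi_n$ gives
$$\iint\varrho\,\sigma_n^2\nabla\Psi_n\cdot\nabla\Phi_n-\sum_ig_i\int\sigma_n^2\zeta_{i,n}\,\partial_x\Psi_n|_{\Gamma_i}=\sum_ig_i\int(\sigma_n^2)_x\,\zeta_{i,n}\Psi_n|_{\Gamma_i}-\iint\varrho\,(\sigma_n^2)_x\Psi_n\,\partial_x\Phi_n.$$
We have $|(\sigma_n^2)_x|\lesssim C_1\Lambda_n\mathfrak a\,\sigma_n^2$. The total contribution is thus, with weight $\mathfrak a^{1/2}$ in every norm,
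$$\lesssim C_1\Big(|\zeta|_{r+1/4}\,\big|\Psi|_\Gamma\big|_{r+3/4}+|\Psi|_{r+5/4}\,|\nabla\Phi|_{r-1/4}\Big)\lesssim C_1|\zeta|_{r+1/4}|v|_{r-1/4}\lesssim C_1\mathcal G_-.$$

*Nonlinear terms in the physical energy.* By Lemmas A.1 and A.2, these are
$$\lesssim|\nabla\Psi|_{r+1/2,\mathfrak a^{1/2}}\,|N_v|_{r,\mathfrak a^{-1/2}}+|\zeta|_{r+1/2,\mathfrak a^{1/2}}\,|N_\zeta|_{r+1/2,\mathfrak a^{-1/2}}\lesssim\mathcal G.$$

*The term containing $\Lambda_n\mathfrak a^2$.* The derivative of $\mathfrak a^2$ contributes $\lesssim\epsilon^2\mathcal G$. The equation for $\zeta$ contributes
$$\lesssim|\zeta|_{r+1,\mathfrak a^{3/2}}\,\big|\Psi|_\Gamma+N_\zeta\big|_{r+1,\mathfrak a^{1/2}}\lesssim\mathcal G.$$

*Viscosity.* Each part of $\mathcal E$ has the form $\sum_n\|\lambda_nf_n\|^2$, and
$$2\int\lambda_n^2f_n\,\partial_x^2f_n\le-\|\lambda_n\partial_xf_n\|^2+4\|\lambda_n'f_n\|^2 .$$
As in Lemma A.1, $\|\lambda_n'f_n\|\le C_*\epsilon\big(\|\lambda_nf_n\|+\|\lambda_{n-1}\partial_xf_{n-1}\|\big)$. The contribution is therefore $\lesssim\nu\mathcal E$.

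*Residual.* Let $\mathcal Z$ be the space with norm $|\zeta|_{r+1/2,1}+|v|_{r-1/2,1}$. Lemma A.1 and (1.3) show that $\mathcal F$ is analytic on a small ball of $\mathcal Z$. This is also true when $\sigma$ is any fixed constant. Taking a large constant, we find that $\|e^{20\sigma_0|D|}\mathsf r\|\le C_*$. Interpolation with Proposition 2.3 gives
$$\|\mathsf r\|_{\mathcal Z}\le C_*\|e^{2\sigma_0|D|}\mathsf r\|\le C_*\epsilon^{27/4}.$$

Altogether,
$$\frac{d\mathcal E}{dt}\le(C-cC_1)\mathcal G+CC_1\mathcal G_-+C\nu\mathcal E+C_*\epsilon^{27/4}\mathcal E^{1/2},$$
where $c$ and $C$ do not depend on $C_1$ or $\sigma_0$. We now fix $C_1\ge2C/c$, and then $\sigma_0$.

The terms of $\mathcal G_-$ carry an extra factor $\Lambda_n^{-1/2}$. Those with $n>n_0$ are thus absorbed by $\mathcal G$, if $n_0$ is large. The others are bounded by $C_*\epsilon\|W\|^2_{H^{n_0}}$. Integration over a time at most $T/\epsilon^3$ gives the estimate of Proposition 2.4.

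### A.4. Existence for positive viscosity

Fix $t_0$ and freeze $\sigma=\sigma(t_0,\cdot)$. Let $\mathcal Z^{\pm1}$ be the spaces obtained from $\mathcal Z$ by shifting the indices by $\pm1$.

Apply the viscous computation above to the sums truncated at $n\le N$, and let $N\to\infty$. It shows that the heat equation with data in $\mathcal Z$ and forcing in $L^2_t\mathcal Z^{-1}$ has its solution in $C_t\mathcal Z\cap L^2_t\mathcal Z^{1}$.

If $\mathcal E(t_0)\le\epsilon^{13/2}$, then $U_a+W$ has norm at most $C_*\epsilon^{1/4}$ in $\mathcal Z$. On a small ball, $\partial_x\mathcal F$ is Lipschitz from $\mathcal Z$ to $\mathcal Z^{-1}$. The contraction principle gives a solution of (2.7) on $[t_0,t_0+\Delta]$, with $\Delta$ independent of $t_0$.

Since $\sigma$ decreases in time, $\mathcal E$ is finite and continuous on this interval, and $\mathcal G$ is integrable. This justifies the computations of Section A.3 and completes the proof of Proposition 2.4. ∎

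## Appendix B. Proof of Proposition 2.5

### B.1. The linearized operator

We use the semiclassical Weyl calculus in the variable $x'$, with parameter $\epsilon$ [Zw, Chapter 4]. The covariable $\xi$ is then the frequency dual to $x$. A *symbol* is a smooth function of $(t',x',\xi)$ whose derivatives are all bounded by a fixed power of $\langle\xi\rangle$, uniformly in $\epsilon$. The composition formula is
$$a\#b=ab+\frac\epsilon{2i}\big(\partial_\xi a\,\partial_{x'}b-\partial_{x'}a\,\partial_\xi b\big)+\cdots.$$
A symbol is *localized* if it has the form $\sum_i\rho_ib_i$, where the $b_i$ are symbols. Sobolev norms are taken in the variable $x$, and $m$ denotes a large integer.

Set $W=E(D)w$ and $\omega=\operatorname{diag}(\omega_j)$. Since $E^{-1}\mathbb J=\operatorname{diag}(c_j(\xi))E^T$, the equation becomes
$$\partial_tw+i\omega(D)\,\mathcal Sw=E(D)^{-1}f,\qquad\mathcal S=E(D)^T\mathcal H''(U_a)E(D).$$
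The operator $\mathcal S$ is symmetric.

Expand $\mathcal S$ in powers of $U_a$ by Lemma 1.1. As $\|U_a\|_{Z^4}\le C\epsilon^{1/2}$, the terms of degree eight and higher are $O(\epsilon^4)$. In the other terms, expand the symbols in the frequencies of $U_a$, which are $\epsilon$ times those of $\mathsf U$. We obtain
$$\mathcal S=\operatorname{Op}(S)+O(\epsilon^4),\qquad S=I+\epsilon S_1+\epsilon^2S_2+\epsilon^3S_3,$$
with a remainder mapping $H^m$ to $L^2$. The $S_p$ are Hermitian symbols. By Proposition 2.3, $S_1$ is linear in $U_0$, and $S_1$ and $S_2$ are localized.

Put $A=i\omega\#S$. For a Hermitian symbol $K$, the time derivative of $\langle\operatorname{Op}(K)w,w\rangle$ is governed by
$$\mathfrak DK=\epsilon\,\partial_{t'}K-K\#A-A^*\#K.$$
We construct $K$ separately away from $\xi=0$ and near it.

### B.2. Wave action

On $\{\xi\ne0\}$ we work with formal power series in $\epsilon$. Let $\mathfrak L\Sigma=\epsilon\,\partial_{t'}\Sigma+A\#\Sigma-\Sigma\#A$, which is a derivation for $\#$. We claim that there is a series $\Sigma=\Sigma_0+O(\epsilon)$, with $\Sigma_0=\operatorname{sgn}\omega$, such that $\Sigma\#\Sigma=I$ and $\mathfrak L\Sigma=0$.

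Suppose that both identities hold modulo $\epsilon^p$, which is true for $p=1$ with $\Sigma=\Sigma_0$. The coefficient $G$ of $\epsilon^p$ in $\Sigma\#\Sigma-I$ commutes with $\Sigma_0$. Subtracting $\frac12\epsilon^p\Sigma_0G$ from $\Sigma$ removes it.

Now apply $\mathfrak L$ to $\Sigma\#\Sigma=I+O(\epsilon^{p+1})$. This shows that the coefficient $Y$ of $\epsilon^p$ in $\mathfrak L\Sigma$ anticommutes with $\Sigma_0$. Its only nonzero entries are therefore those with $\omega_j\omega_l<0$. Define $X$ by $i(\omega_j-\omega_l)X_{jl}=-Y_{jl}$ for these entries, and by zero for the others. Adding $\epsilon^pX$ to $\Sigma$ removes $Y$ and does not change $\Sigma\#\Sigma$ at order $p$. This proves the claim.

Since $\omega^{-1}\#A=iS$ is skew-Hermitian, we have $\mathfrak D(\omega^{-1}\#\Sigma)=\omega^{-1}\#\mathfrak L\Sigma=0$. Let $K^{\rm h}$ be the Hermitian part of $\omega^{-1}\#\Sigma$, truncated after order three. On $\{|\xi|\ge\xi_0\}$, for any $\xi_0>0$, it is a symbol and satisfies
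$$K^{\rm h}=|\omega|^{-1}+O(\epsilon),\qquad\mathfrak DK^{\rm h}=O(\epsilon^4).\tag{B.1}$$
Group velocities play no role in this construction, so the resonant short surface waves are covered.

### B.3. Long waves

Since $\mu_i\ne0$, we can choose $\xi_0$ so that each $\omega_j'(\xi)-c_i$ has a constant sign $s_{ij}$ for $0<|\xi|\le3\xi_0$. At $\xi=0$ this function vanishes only when $i=j$, and then exactly to second order. Define
$$\phi=\operatorname{diag}(\phi_j),\qquad\phi_j=10-\sum_is_{ij}\arctan y_i\ \ge1.$$
Write $A=i\xi\#\big(\operatorname{diag}(c_j(\xi))+\epsilon\mathsf M+\cdots\big)$. The symbol $\mathsf M=\operatorname{diag}(c_j(\xi))S_1$ has a real diagonal.

Let $K^{\ell}=\phi+\epsilon K_1$, where $K_1$ is the Hermitian matrix with zero diagonal and entries
$$(K_1)_{jl}=\frac{\phi_j\mathsf M_{jl}-\phi_l\overline{\mathsf M_{lj}}}{c_j(\xi)-c_l(\xi)}\qquad(j\ne l).$$
The coefficient of $\epsilon$ in $\mathfrak DK^\ell$ is
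$$\partial_{t'}\phi+\omega'\partial_{x'}\phi-i\xi(\phi\mathsf M-\mathsf M^*\phi)-i[K_1,\omega].$$
The last two terms cancel, and we get
$$\mathfrak DK^\ell=-\epsilon\operatorname{diag}\Big(\sum_i|\omega_j'-c_i|\,\rho_i^2\Big)+\epsilon^2R+O(\epsilon^3).\tag{B.2}$$
The commutator of $\phi$ with $\omega$ has no term of order two. Every term of $R$ thus contains $S_1$ or $S_2$, and $R$ is localized.

At $\xi=0$, the diagonal entries of $R$ are
$$R_{jj}=\mathsf M_{jj}\,\partial_{x'}\phi_j-\phi_j\,\partial_{x'}\mathsf M_{jj},\qquad\mathsf M_{jj}=2\sum_{i=3,4}Q^j_{ij}\,a_i.\tag{B.3}$$
By the criticality condition (1.4), the term $i=j$ is $O(\epsilon)$. We move it into the remainder of (B.2). After this, $R_{jj}|_{\xi=0}$ involves only the weights $\rho_i$ with $i\ne j$.

### B.4. Conclusion

Let $0\le\chi\le1$ be an even cutoff, equal to $1$ for $|\xi|\le\xi_0$ and supported in $|\xi|\le2\xi_0$. Set
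$$K=\chi^4K^\ell+(1-\chi^4)K^{\rm h},\qquad\mathsf q_{ij}=\chi^2|\omega_j'-c_i|^{1/2}.$$
We multiply $\mathsf q_{ii}$ by $\operatorname{sgn}\xi$, so that it is smooth.

In $\mathfrak DK$, a derivative falling on $\chi$ is paired with an $x'$-derivative of $A$. Such terms start at order $\epsilon^2$. At that order they are localized, divisible by $\chi^2$, and supported away from $\xi=0$. Hence (B.1) and (B.2) give
$$\mathfrak DK=-\epsilon\operatorname{diag}\Big(\sum_i\rho_i^2\mathsf q_{ij}^2\Big)+\epsilon^2\widetilde R+\epsilon^3R_3+O(\epsilon^4),$$
where $R_3$ is compactly supported in $\xi$.

We claim that each entry $\widetilde R_{jl}$ is a sum of terms $\rho_i\mathsf q_{ij}b$ and $\rho_i\mathsf q_{il}b$, where $b$ is a symbol compactly supported in $\xi$. If $j\ne l$, then for each $i$ one of $\mathsf q_{ij}$ and $\mathsf q_{il}$ equals $\chi^2$ times a nonvanishing function, so the claim holds. If $j=l$, write $R_{jj}$ as its value at $\xi=0$ plus $\xi$ times a localized symbol. The first part is covered by (B.3). The second is covered because $\chi^2\xi$ is a smooth multiple of every $\mathsf q_{ij}$.

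Let $\mathcal N^2=\sum_{i,j}\|\rho_i\,\mathsf q_{ij}(D)w_j\|^2$. In the Weyl calculus, $\mathsf q_{ij}\#\rho_i^2\#\mathsf q_{ij}=\rho_i^2\mathsf q_{ij}^2+O(\epsilon^2)$. Therefore
$$\langle\operatorname{Op}(\mathfrak DK)w,w\rangle\le-\epsilon\mathcal N^2+C\epsilon^2\mathcal N\|w\|_{H^{-m}}+C\epsilon^3\|w\|^2_{H^{-m}}+C\epsilon^4\|w\|^2_{H^m}.$$
The first two terms on the right are together at most $C\epsilon^3\|w\|_{H^{-m}}^2$. The form $\mathcal Q=\langle\operatorname{Op}(K)w,w\rangle$ thus satisfies
$$\frac{d\mathcal Q}{dt}\le C\epsilon^3\|w\|^2_{H^{-m}}+C\epsilon^4\|w\|^2_{H^m}+C\|w\|_{H^m}\|f\|.$$

The principal part of $K$ is diagonal and bounded below by $2c\langle\xi\rangle^{-2m}$ for some $c>0$. After subtracting $c\langle\xi\rangle^{-2m}$, it has a square root that is a symbol. It follows that
$$\mathcal Q\ge c\|w\|^2_{H^{-m}}-C\epsilon\|w\|^2_{H^m}.$$
Gronwall's lemma on $[0,T/\epsilon^3]$ gives the stated estimate for $w$. Since $E$ and $E^{-1}$ are polynomially bounded, it holds for $W$ after increasing $m$. ∎
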